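# Exact existence regions and stability of discrete solitons in self-defocusing arrays with a $\mathcal{PT}$-symmetric dimer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the existence problem for bright unstaggered, gray and anti-gray discrete solitons (DSs) pinned to a parity-time ($\mathcal{PT}$)-symmetric dimer in an infinite self-defocusing waveguide array. The solitons are unique, and the gray/anti-gray boundary is found exactly, for both linear and nonlinear gain and loss. For the linear dimer, all these DSs are proved to be spectrally stable. Moreover, except at two end points of the families, the linearization is similar to a self-adjoint operator, so that small perturbations stay uniformly bounded for all propagation distances. The stability depends on the setting. If the array is closed into a ring of $N$ sites, the flat state separating gray and anti-gray DSs is unstable at any gain for large $N$, with an explicit growth rate of order $1/N$. For the nonlinear dimer, we find the exact instability threshold of the flat state.

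## I. Introduction

Waveguide arrays are a standard setting for the study of self-trapped light [1]. Defects make it possible to pin discrete solitons, and defects with balanced gain and loss connect this subject with $\mathcal{PT}$-symmetric optics [2,3]. For a gain-loss defect embedded in a lattice, rigorous results are available for the linear spectrum and for solitons near the anti-continuum limit [4]. Explicit solitons are known when the host lattice is linear [5].

Chen, Huang, Chai, Zhang, Li and Malomed [6] placed the dimer in a self-defocusing array. Their computations on 128 sites produced staggered and unstaggered bright DSs, as well as gray and anti-gray ones. With linear gain and loss, the last three species were stable wherever they were found. With nonlinear gain and loss [7], instabilities appeared. The gray/anti-gray boundary was estimated by means of an ansatz. To our knowledge, these findings have remained numerical or approximate.

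A related body of work concerns dual-core systems with gain and loss distributed along the cores. There, stationary states reduce to those of a conservative system with a renormalized coupling [8], and the linearization is block triangular [9–11]. We use both ideas. However, triangularity only locates the spectrum. The two blocks have the same continuous spectrum, and one drives the other, which leaves room for resonant growth of perturbations.

The main result of this work is that such growth does not occur: the coupling between the blocks can be removed by a bounded transformation. No smallness of the gain, coupling or amplitude is assumed, and no hypothesis on internal modes or band-edge resonances is needed. The proof combines a positivity argument of the kind used for fourth-order equations [12] with double operator integrals [13].

The models are formulated in Sec. II, and the existence problem is solved in Sec. III. Section IV treats stability for the linear dimer, including the ring. The nonlinear dimer is addressed in Sec. V, and Sec. VI concludes.

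## II. The models

### A. Linear and nonlinear $\mathcal{PT}$ symmetry

The two models of Ref. [6] are

$$
i\frac{du_n}{dz}=-C_{n-1,n}u_{n-1}-C_{n,n+1}u_{n+1}+|u_n|^2u_n+i\kappa_n|u_n|^{2\gamma}u_n ,\tag{1}
$$

with $\gamma=0$ for the linear dimer and $\gamma=1$ for the nonlinear one. Here $\kappa_{-1}=-\kappa_0=\kappa>0$, and all other $\kappa_n$ vanish. The coupling is $C_{-1,0}=C_d>0$ inside the dimer and $C_0$ elsewhere. We rescale to $C_0=1$ and take $n\in\mathbb Z$, except in Sec. IV D.

### B. Stationary states

An *unstaggered state* is a solution $u_n=U_ne^{-i\mu z}$, with real $\mu$, that has two properties:

- $U_n$ has limits of equal modulus $\rho\ge0$ as $n\to\pm\infty$;
- $\mathrm{Re}(U_n^*U_{n+1})>0$ on every bond, with equality allowed on the dimer bond.

States differing by a constant phase are identified.

The current $\mathrm{Im}(U_n^*U_{n+1})$ is constant on each side of the dimer and tends to zero, so it vanishes there. Hence $U_n=r_ne^{i\theta_n}$, with $r_n>0$, $\theta_n=-\delta/2$ for $n<0$, $\theta_n=\delta/2$ for $n\ge0$, and $|\delta|\le\pi/2$. The imaginary parts of Eq. (1) at $n=-1,0$ give

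$$C_dr_0\sin\delta=\kappa r_{-1}^{1+2\gamma},\qquad C_dr_{-1}\sin\delta=\kappa r_0^{1+2\gamma}.$$

Thus $r_{-1}=r_0$, and the real parts then give $r_{-1-n}=r_n$. Setting $c=C_d\cos\delta\ge0$, we obtain the equivalent problem on the half-line $n\ge0$:

$$Hr+r^3=\mu r,\tag{2}$$

$$c^2+g^2=C_d^2,\qquad g=\kappa r_0^{2\gamma}=C_d\sin\delta .\tag{3}$$

Here $(Hr)_n=-r_{n+1}-r_{n-1}$ for $n\ge1$, and $(Hr)_0=-r_1-cr_0$. The bottom of the spectrum of $H$ is $\mu_0(c)=-2$ for $c\le1$, and $\mu_0(c)=-c-1/c$ for $c>1$.

### C. Small perturbations

Put $u_n=(r_n+w_n)e^{i\theta_n-i\mu z}$ and linearize. The dimer acts as a real bond of strength $c$, together with the term $ig(w_{-1}-w_0)$ in the equations for both $i\dot w_{-1}$ and $i\dot w_0$. For $\gamma=1$, these two equations also contain $2ig\,\mathrm{Re}\,w_{-1}$ and $-2ig\,\mathrm{Re}\,w_0$, respectively.

For $n\ge0$, introduce the even and odd parts $w^{\rm e,o}_n=(w_{-1-n}\pm w_n)/2$. Represent each by $x=(a,b)=(\mathrm{Re}\,w,\ i\,\mathrm{Im}\,w)$, and then allow $a,b$ to be complex. Let $\mathbf 1_0$ be the unit vector at site $0$, and define

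$$f=(\mathbf 1_0,0),\qquad h=(0,\mathbf 1_0),\qquad Bx=a_0f+b_0h .$$

The linearized equations become

$$
\begin{aligned}
i\dot x^{\rm e}&=\Omega_{\rm e}x^{\rm e}+2igBx^{\rm o}+2i\gamma g\,a_0^{\rm o}f,\\
i\dot x^{\rm o}&=\Omega_{\rm o}x^{\rm o}+2i\gamma g\,a_0^{\rm e}f,
\end{aligned}
\qquad
\Omega_j=\begin{pmatrix}0&L_-^j\\L_+^j&0\end{pmatrix}.\tag{4}
$$

Here

$$L_-^j=H+r^2-\mu+2c_j\mathbf 1_0\mathbf 1_0^T,\qquad L_+^j=L_-^j+2r^2,\qquad c_{\rm e}=0,\quad c_{\rm o}=c.$$

A state is *spectrally stable* if the operator on the right of Eq. (4) has real spectrum in $\ell^2$. Since $L_-^{\rm e}r=0$,

$$
\langle b,L_-^jb\rangle=\sum_{n\ge0}r_nr_{n+1}\left|\frac{b_{n+1}}{r_{n+1}}-\frac{b_n}{r_n}\right|^2+2c_j|b_0|^2\ge0.\tag{5}
$$

## III. Bright, gray and anti-gray discrete solitons

### A. The profiles

**Lemma 1.** Equation (2) has a positive convergent solution if and only if $\mu>\mu_0(c)$. This solution is unique, and its limit satisfies $\rho^2=\max(\mu+2,0)$. For $\mu>-2$, it increases strictly in $n$ if $c<1$, is constant if $c=1$, and decreases strictly if $c>1$. For $\mu\le-2$, it decreases and belongs to $\ell^2$. Its value $r_0$ is continuous and strictly increasing in $c$.

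*Proof.* For $n\ge1$,

$$r_{n+1}-2r_n+r_{n-1}=(r_n^2-\mu-2)r_n.\tag{6}$$

If $\mu>-2$, a positive solution cannot tend to zero, as it would eventually be concave and hence nondecreasing. This identifies the limit.

If $\mu\le-2$, the differences $d_n=r_n-r_{n+1}$ are positive and satisfy $d_{n-1}-d_n\ge r_n^3$. Therefore

$$d_{n-1}^2=\sum_{k\ge n}(d_{k-1}^2-d_k^2)\ge\sum_{k\ge n}r_k^3d_k\ge r_n^4/4,\qquad\text{so}\qquad\sum_{n\ge1}r_n^2\le2r_0.\tag{7}$$

Taking the inner product of Eq. (2) with $r$ now shows that $\mu>\mu_0(c)$ is necessary.

For existence, note that the map $r\mapsto r-\tau(Hr+r^3-\mu r)$ preserves order on a bounded set of nonnegative sequences if $\tau>0$ is small. Iteration therefore yields a solution between any ordered sub- and supersolution. A large constant is a supersolution. When $\mu>\mu_0(c)$, a small multiple of the positive ground state of a sufficiently long truncation of $H$, extended by zero, is a subsolution. The resulting solution is positive, since a zero at one site would propagate to all sites.

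For $\mu>-2$, we use the constant $\rho$ as the supersolution if $c\le1$, and as the subsolution if $c\ge1$. By Eq. (6), the bounded solution obtained is concave or convex in every case. It is therefore monotone and convergent. Two equal neighboring values would force $r\equiv\rho$ and $c=1$.

Finally, let $r,\tilde r$ correspond to $c\le\tilde c$ at the same $\mu$. Suppose $r_0\ge\tilde r_0$, with at least one of these two inequalities strict. The Wronskian $Z_n=r_{n+1}\tilde r_n-r_n\tilde r_{n+1}$ satisfies

$$Z_0=(r_0^2-\tilde r_0^2+\tilde c-c)r_0\tilde r_0>0,\qquad Z_n-Z_{n-1}=(r_n^2-\tilde r_n^2)r_n\tilde r_n .$$

By induction, $r_n>\tilde r_n$ and $Z_n\ge Z_0$ for $n\ge1$, which contradicts $Z_n\to0$. This proves uniqueness and monotonicity in $c$.

The sub- and supersolutions can be chosen locally uniformly in $(c,\mu)$. Pointwise compactness and uniqueness then give continuity in both parameters. At the edge $\mu=\mu_0(c)$, $c>1$, the limit is zero by the nonexistence statement. ∎

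### B. Exact existence regions

Let $r_*(\rho)<\rho$ be the value of $r_0$ at $c=0$ and $\mu=\rho^2-2$.

**Theorem 1.**

(a) For each $\rho>0$, an unstaggered state exists if and only if $C_d\ge\kappa r_*^{2\gamma}$, and it is unique. In the original units, with background amplitude $U_{\rm BG}$, it is flat exactly when

$$C_d^2=C_0^2+\kappa^2|U_{\rm BG}|^{4\gamma}.\tag{8}$$

It is gray (a dip) for smaller $C_d$ and anti-gray (a hump) for larger $C_d$.

(b) Put $c_*^2=C_d^2-\kappa^2$ for $\gamma=0$, and $c_*^2=C_d^2$ for $\gamma=1$. A bright unstaggered state ($\rho=0$) exists if and only if $c_*^2>1$ and $-c_*-1/c_*<\mu\le-2$, where $c_*>0$. It is unique.

(c) For $\gamma=0$, the power $P=\sum_{n\in\mathbb Z}|U_n|^2$ of the bright state increases continuously and strictly with $\mu$. It runs from $0$ to a finite value $P_{\max}<2(c_*-1)+4\sqrt{c_*-1}$.

*Proof.* At fixed $\mu$, Lemma 1 shows that $c^2+\kappa^2r_0(c)^{4\gamma}$ is continuous, strictly increasing and unbounded. Equation (3) therefore has at most one root.

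For $\rho>0$, the range of this function starts at $\kappa^2r_*^{4\gamma}$, and its value at $c=1$ is $1+\kappa^2\rho^{4\gamma}$. This gives (a). For $\rho=0$, the admissible $c$ are those with $c>1$ and $c+1/c>-\mu$, and $r_0\to0$ at the lower end of this interval. This gives (b).

For (c), a solution is a strict subsolution at any larger $\mu$, so the profile increases with $\mu$. Continuity of $P$ follows by dominated convergence. At $\mu=-2$ we have $r_0^2=c-2+r_1/r_0<c-1$, and Eq. (7) gives the bound. ∎

Equation (8) replaces the approximate boundary of Ref. [6]. The ansatz used there confined the phase shift to the dimer sites, whereas in the exact solution it extends over both arms. For $\gamma=0$, the same curve is the existence boundary of the bright unstaggered modes.

## IV. Stability in the system with the linear $\mathcal{PT}$ symmetry

In this section $\gamma=0$, so that $g=\kappa$ and $c=\sqrt{C_d^2-\kappa^2}$.

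### A. The main result

We measure perturbations by

$$
\mathcal E(w)=\sum_{n\in\mathbb Z}\tilde C_nr_nr_{n+1}\left|\frac{w_{n+1}}{r_{n+1}}-\frac{w_n}{r_n}\right|^2+2\sum_{n\in\mathbb Z}r_n^2(\mathrm{Re}\,w_n)^2,
$$

where $\tilde C_{-1}=c$ and all other $\tilde C_n=1$. For $c>0$, this form vanishes only on the phase rotation $w\in i\mathbb Rr$.

Let $\mathcal H_j$ be the completion of $\ell^2\times\ell^2$, modulo null vectors, in the norm

$$\|x\|_j^2=\langle a,L_+^ja\rangle+\langle b,L_-^jb\rangle .$$

Then $\Omega_j$ is bounded and self-adjoint on $\mathcal H_j$. By Eq. (5), $\mathcal E=2\|x^{\rm e}\|_{\rm e}^2+2\|x^{\rm o}\|_{\rm o}^2$.

**Theorem 2.** Every unstaggered state is spectrally stable. If $\kappa<C_d$ and $\mu\ne-2$, the linearization is moreover similar on $\mathcal H_{\rm e}\oplus\mathcal H_{\rm o}$ to the self-adjoint operator $\Omega_{\rm e}\oplus\Omega_{\rm o}$. In particular, there is a constant $K$, depending on the state, such that every solution of the linearized equation obeys

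$$\mathcal E(w(z))\le K\,\mathcal E(w(0))\qquad\text{for all }z\in\mathbb R.\tag{9}$$

The first assertion follows from triangularity. The spectrum of Eq. (4) is contained in the union of the spectra of $\Omega_{\rm e}$ and $\Omega_{\rm o}$. Also $\Omega_j^2=\mathrm{diag}(L_-^jL_+^j,L_+^jL_-^j)$, and a product of two bounded nonnegative operators has nonnegative spectrum.

For the second assertion, assume $c>0$ and $\mu\ne-2$. We will construct a bounded operator $X:\mathcal H_{\rm o}\to\mathcal H_{\rm e}$ with

$$X\Omega_{\rm o}-\Omega_{\rm e}X=B.\tag{10}$$

The variable $x^{\rm e}-2i\kappa Xx^{\rm o}$ then evolves under $\Omega_{\rm e}$ alone, which proves the theorem.

We record three preliminary facts.

1. $L_+^j$ has a bounded inverse. For $\rho>0$, this follows from $\inf r_n>0$. For $\mu<-2$, the essential spectrum starts at $-2-\mu>0$, and Eq. (5) excludes a kernel.
2. By Eq. (5), $L_-^{\rm o}$ is injective. Hence $\Omega_{\rm o}$ is injective on $\mathcal H_{\rm o}$ and has dense range. For $\mu<-2$, both operators have bounded inverses.
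3. Since $L_\pm^{\rm o}=L_\pm^{\rm e}+2c\mathbf 1_0\mathbf 1_0^T$, the natural map $I:\mathcal H_{\rm o}\to\mathcal H_{\rm e}$ is bounded. So are the functionals $\alpha(x)=a_0$ and $\beta(x)=b_0$ on $\mathcal H_{\rm o}$.

### B. A sign property of the perturbation modes

Informally, the next lemma says that $a_0/b_0$ has the sign of the frequency in every mode, whether localized or extended.

**Lemma 2.** There are a constant $K_1$ and real Borel functions $\sigma_j$ such that

$$\omega\sigma_j(\omega)\ge0,\qquad|\sigma_j(\omega)|\le K_1|\omega|,\qquad h=\sigma_j(\Omega_j)f\ \text{ in }\mathcal H_j .$$

*Proof.* We omit the index $j$ on the operators.

*Step 1: a positive decaying solution.* Fix $\omega>0$ and consider

$$(L_+a+\omega b)_n=(L_-b+\omega a)_n=0,\qquad n\ge1 .$$

In terms of $W_n(a)=r_{n+1}a_n-r_na_{n+1}$, these equations read

$$W_{n-1}(b)=W_n(b)+\omega r_na_n,\qquad W_{n-1}(a)=W_n(a)+r_n(\omega b_n+2r_n^2a_n).$$

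Start with $a_M=b_M=1$ and $a_{M+1}=b_{M+1}=0$, and solve backward. By induction the $W_n$ are positive, so $a_n/r_n$ and $b_n/r_n$ are positive and decrease with $n$.

Normalize by $a_0+b_0=1$ and take a pointwise subsequential limit as $M\to\infty$. The limit is a solution with $0\le a_n,b_n\le r_n/r_0$ and $W_n\ge0$. The recurrences imply $\sum r_n(a_n+b_n)<\infty$. Consequently $a,b\in\ell^2$ and $W_n\to0$, so that

$$W_n(b)=\omega\sum_{m>n}r_ma_m,\qquad W_n(a)=\sum_{m>n}r_m(\omega b_m+2r_m^2a_m).\tag{11}$$

At $n=0$, define $p=(L_+a+\omega b)_0$ and $q=(L_-b+\omega a)_0$. Then

$$r_0p=\sum_{n\ge0}r_n(\omega b_n+2r_n^2a_n)+2c_jr_0a_0>0,\qquad r_0q=\omega\sum_{n\ge0}r_na_n+2c_jr_0b_0\ge0.\tag{12}$$

*Step 2: the bound $q\le K_1\omega p$.* If $\rho>0$, take $K_1=1/(2\inf r_n^2)$. Equation (11) gives $W_n(b)\le K_1\omega W_n(a)$. Dividing by $r_nr_{n+1}$ and summing yields $b_0\le K_1\omega a_0$. The bound now follows from Eq. (12).

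If $\mu<-2$, then $\langle a,L_+a\rangle\le pa_0$ gives $\|a\|\le\|L_+^{-1}\|p$. Equation (12) gives $\omega b_0\le p$, and hence

$$q/p\le\omega\|r\|\,\|L_+^{-1}\|/r_0+2c_j/\omega .$$

The last term occurs only in the odd sector, whose spectrum is separated from zero. So the bound holds whenever $\omega$ or $-\omega$ is in the spectrum.

*Step 3: passage to the spectral measure.* We have

$$(\Omega\mp\omega)(a,\mp b)=ph\mp qf,\qquad \Omega(L_+^{-1}\mathbf 1_0,0)=h.$$

Thus, for each $\omega$ in the spectrum, there are a vector $\phi_\omega$ and a real number $s$, with $\omega s\ge0$ and $|s|\le K_1|\omega|$, such that $h-sf=(\Omega-\omega)\phi_\omega$.

Let $E$ be the spectral measure of $\Omega$, and put $\nu(J)=\|E(J)f\|^2+\|E(J)h\|^2$. For $J_\epsilon=[\omega-\epsilon,\omega+\epsilon]$,

$$\|E(J_\epsilon)(h-sf)\|^2\le\epsilon^2\|\phi_\omega\|^2.\tag{13}$$

We use the differentiation theorem for measures [14]: for a Radon measure $\lambda$, the ratio $\lambda(J_\epsilon)/\nu(J_\epsilon)$ has a finite limit $\nu$-almost everywhere, equal to $d\lambda/d\nu$ if $\lambda\ll\nu$. Applied to Lebesgue measure, it gives $\epsilon^2/\nu(J_\epsilon)\to0$ almost everywhere.

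Let $n_{ff},n_{fh},n_{hh}$ be the densities of $\langle f,Ef\rangle$, $\mathrm{Re}\langle f,Eh\rangle$, $\langle h,Eh\rangle$ with respect to $\nu$. Dividing Eq. (13) by $\nu(J_\epsilon)$, we obtain almost everywhere

$$n_{hh}-2sn_{fh}+s^2n_{ff}=0 .$$

The densities form a nonnegative matrix of trace one. Hence $n_{ff}>0$ and $s=n_{fh}/n_{ff}$, which is measurable. Call this function $\sigma$, setting it to zero on the exceptional set. Integration of the last identity gives $\|h-\sigma(\Omega)f\|=0$. ∎

### C. Removal of the gain and loss

Write $S_j=\sigma_j(\Omega_j)$. In the odd sector,

$$\alpha(\Omega_{\rm o}x)=\langle h,x\rangle_{\rm o}=\langle f,S_{\rm o}x\rangle_{\rm o}=\beta(S_{\rm o}\Omega_{\rm o}x).$$

Since $\Omega_{\rm o}$ has dense range, $\alpha=\beta S_{\rm o}$.

Define the rank-one operator $\Gamma:\mathcal H_{\rm o}\to\mathcal H_{\rm e}$ by $\Gamma x=\beta(x)f$, and put $D(T)=T\Omega_{\rm o}-\Omega_{\rm e}T$. Directly from Eq. (4), $D(I)x=2c(b_0f+a_0h)$. Lemma 2 therefore gives

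$$B=S_{\rm e}\Gamma+\Gamma S_{\rm o},\qquad D(I)=2c\,(\Gamma+S_{\rm e}\Gamma S_{\rm o}).\tag{14}$$

Consider the compact set

$$\mathcal K=\{(\omega,\sigma):\ |\omega|\le\max_j\|\Omega_j\|,\ \omega\sigma\ge0,\ |\sigma|\le K_1|\omega|\}.$$

On $\mathcal K\times\mathcal K$, the function $\Delta=(1+\sigma\sigma')^2+(\omega'-\omega)^2$ is positive, because $\omega=\omega'$ implies $\sigma\sigma'\ge0$. Hence

$$m_1=\frac{(\sigma+\sigma')(1+\sigma\sigma')}{\Delta},\qquad m_2=\frac{(\sigma+\sigma')(\omega'-\omega)}{\Delta}$$

are smooth near this set, and they satisfy

$$m_1(1+\sigma\sigma')+m_2(\omega'-\omega)=\sigma+\sigma'.\tag{15}$$

Extend each of them to a smooth periodic function of four variables. Its Fourier series has the form $m=\sum_k\hat m_k\,e_k(\omega,\sigma)\,e_k'(\omega',\sigma')$, where $e_k,e_k'$ are unimodular exponentials and $\sum|\hat m_k|<\infty$. For a bounded operator $T$, set

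$$m[T]=\sum_k\hat m_k\,e_k(\Omega_{\rm e},S_{\rm e})\,T\,e_k'(\Omega_{\rm o},S_{\rm o}).$$

The series converges in norm, and $D(m[T])=m[D(T)]$. We now define

$$X=\frac1{2c}\,m_1[I]+m_2[\Gamma].$$

By Eq. (14), $D(X)=m_1[\Gamma+S_{\rm e}\Gamma S_{\rm o}]+m_2[D(\Gamma)]$.

On Hilbert–Schmidt operators, left multiplication by $\Omega_{\rm e}$ and right multiplication by $\Omega_{\rm o}$ are commuting self-adjoint operators. In their joint spectral representation, $m[\cdot]$ is multiplication by $m$, with $\sigma=\sigma_{\rm e}(\omega)$ and $\sigma'=\sigma_{\rm o}(\omega')$, and $D$ is multiplication by $\omega'-\omega$. Since $\Gamma$ has rank one, Eq. (15) applies and gives

$$D(X)=S_{\rm e}\Gamma+\Gamma S_{\rm o}=B.$$

This is Eq. (10), and Theorem 2 is proved. ∎

The linearized flow thus conserves the positive form $\|x^{\rm e}-2i\kappa Xx^{\rm o}\|_{\rm e}^2+\|x^{\rm o}\|_{\rm o}^2$. This has a consequence for the full nonlinear equation.

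**Corollary.** Let $\rho>0$ and $\kappa<C_d$. Write a solution of Eq. (1) as $u_n=(r_n+a_n)e^{i(\theta_n+\varphi_n-\mu z)}$ with real $a,\varphi$, and put $\epsilon(z)^2=\sum_n[a_n^2+(\varphi_{n+1}-\varphi_n)^2]$. There is a constant $K$ such that, for sufficiently small $\epsilon(0)$, one has $\epsilon(z)\le K\epsilon(0)$ for $|z|\le1/(K\epsilon(0))$.

*Proof.* The amplitudes $a_n$ and the phase differences obey a closed equation in $\ell^2$, which is smooth near its equilibrium at zero. Its linear part is Eq. (4) with $w=a+ir\varphi$, and $\mathcal E(w)$ is equivalent to $\epsilon^2$. Equation (9) and Duhamel's formula give $\epsilon(z)\le K'\epsilon(0)+K'\left|\int_0^z\epsilon^2dz'\right|$ while $\epsilon$ is small. A continuity argument completes the proof. ∎

### D. Periodic boundary conditions

The direct simulations of Ref. [6] used periodic boundary conditions. On a ring, the phase jump at the dimer must be compensated by a current, which destroys the triangular structure. The sensitivity of linear $\mathcal{PT}$-symmetric chains to such a closure is known [15]. We determine its effect on the nonlinear flat state.

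On a ring of $N$ sites, take $|U_n|=\rho>0$, with phase step $\delta_N$ across the dimer and $k$ across every other bond. This solves Eq. (1) if

$$C_de^{i\delta_N}=e^{ik}+i\kappa,\qquad(N-1)k+\delta_N=0,\qquad\mu=\rho^2-2\cos k.\tag{16}$$

For large $N$, the intermediate value theorem gives a solution with $Nk\to-\delta$, where $\delta=\arctan\kappa$. Its coupling $C_d$ tends to the value in Eq. (8).

**Theorem 3.** The state (16) is unstable for every $\kappa,\rho>0$ and all sufficiently large $N$. More precisely, fix $q_0\in(0,\pi)$ and put

$$\ell_0=2-2\cos q_0,\qquad\eta=\frac{\sqrt{\ell_0(\ell_0+2\rho^2)}}{\ell_0+\rho^2},\qquad v=\frac{2\sin q_0}{\eta}.$$

There is a perturbation proportional to $e^{-i\omega z}$ with

$$\mathrm{Im}\,\omega=\frac vN\Big[\mathrm{arccosh}\big(\cos\eta\delta+\eta\kappa\sin\eta\delta\big)+o(1)\Big]>0.\tag{17}$$

*Proof.* The linearization is a translation-invariant operator plus the term $i\kappa(x_{-1}-x_0)$ at sites $-1$ and $0$. The symbol of the invariant part is

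$$A(q)=2\sin k\sin q+\begin{pmatrix}0&\ell\\\ell+2\rho^2&0\end{pmatrix},\qquad\ell=2\cos k\,(1-\cos q).$$

Solving by Fourier series and evaluating $x_{-1}-x_0$, we find that a nonreal $\omega$ is an eigenvalue exactly when $\det(1-F_N)=0$, where

$$F_N=\frac1N\sum_{q=2\pi j/N}2\kappa\sin q\,[\omega-A(q)]^{-1},\qquad j=0,\dots,N-1.$$

Let $\varpi(q)=\sqrt{\ell(\ell+2\rho^2)}$, and let $q_N$ be a grid point nearest to $q_0$. Then $\varpi'(q_N)\to v$. Set $\omega=\varpi(q_N)+v\zeta/N$, with $\zeta$ in a compact subset of the upper half-plane.

As a function of $q$, the summand has exactly two poles per period near the real axis, at

$$q_\pm=\pm\big[q_N+(\zeta\pm\eta\delta)/N\big]+o(1/N).$$

Both residues tend to $-\kappa\eta\Pi$. Here $\Pi$ is the rank-one spectral projection of $A(q_0)$, at $k=0$, for its positive eigenvalue.

Subtract each residue multiplied by $\frac12\cot[(q-q_\pm)/2]$. The remainder is analytic and uniformly bounded in a fixed strip. It converges to an odd function, so its grid average tends to zero. The grid average of $\cot[(q-q_\pm)/2]$ equals $-\cot(Nq_\pm/2)$. Therefore, uniformly in $\zeta$,

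$$F_N\to\frac{\kappa\eta}2\left[\cot\frac{\zeta+\eta\delta}2-\cot\frac{\zeta-\eta\delta}2\right]\Pi=\frac{\kappa\eta\sin\eta\delta}{\cos\zeta-\cos\eta\delta}\,\Pi .$$

The limiting determinant vanishes when $\cos\zeta=\cos\eta\delta+\eta\kappa\sin\eta\delta$. The right side exceeds $1$, because $\kappa>\delta$, $0<\eta<1$, and $\cos y+y\sin y>1$ for $0<y<\pi/2$. Hurwitz's theorem now gives Eq. (17). ∎

Thus the stability in Theorem 2 does not carry over to rings, although the instability (17) is slow for large $N$.

## V. The system with the nonlinear $\mathcal{PT}$ symmetry

For $\gamma=1$, the two sectors in Eq. (4) drive each other. The problem can still be solved exactly on the gray/anti-gray boundary, where $c=1$, $r\equiv\rho$ and $g=\kappa\rho^2$.

### A. The exact threshold

Put $\varepsilon=2\rho^2$ and $\Lambda=4+\varepsilon$. For $-1\le t\le1$, define $u=1-t$, $\chi=\varepsilon/(\varepsilon+4u)$, and $Y(t)>1$ by $Y+1/Y=\Lambda-2t$. Let

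$$G(t)=\Lambda+\frac{\varepsilon-4t}{Y}-6\,\frac{\varepsilon+2u}{\varepsilon+4u}\,(2u^2-\varepsilon t).$$

**Theorem 4.** The function $G$ has exactly one zero $t_*$ in $(-1,1)$. The flat state is spectrally stable if and only if $\kappa\rho^2\le g_c$, where

$$g_c^2=\left.\frac{2(Y^2-1)}{3(1-\chi^2)(Y^2-1)-4\chi Y-4}\right|_{t=t_*}.\tag{18}$$

The parameters of Ref. [6], $C_0=1/2$ and $|U_{\rm BG}|^2=1$, correspond to $\varepsilon=4$. Evaluating these formulas gives $t_*\approx0.014$, so stability is lost at $\kappa\approx0.51$, $C_d/C_0\approx1.43$.

### B. Proof of Theorem 4

*The characteristic equation.* The essential spectrum is the real band $0\le\omega^2\le16+8\rho^2$. Outside it, the spectrum consists of eigenvalues. For such $\omega$, decaying solutions in each sector are $x_n=\mathsf Y^{-n}x_0$, where

$$\mathsf Y+\mathsf Y^{-1}=2+\mathsf N,\qquad\mathsf N=\begin{pmatrix}2\rho^2&-\omega\\-\omega&0\end{pmatrix},$$

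and both eigenvalues of $\mathsf Y$ lie outside the unit circle. Write $\mathsf Y-1=\begin{pmatrix}p&s\\s&m\end{pmatrix}$. At site $0$, Eq. (4) becomes

$$
\begin{aligned}
pa_0^{\rm e}+sb_0^{\rm e}&=-2igb_0^{\rm o},&\qquad (p+2)a_0^{\rm o}+sb_0^{\rm o}&=0,\\
sa_0^{\rm e}+mb_0^{\rm e}&=-4iga_0^{\rm o},&sa_0^{\rm o}+(m+2)b_0^{\rm o}&=-2iga_0^{\rm e}.
\end{aligned}
$$

The determinant of this system vanishes when

$$\mathcal D\equiv\det(\mathsf Y-1)\det(\mathsf Y+1)+4g^2\big[m(p+2)+2s^2\big]=0.\tag{19}$$

Let $\xi=\det\mathsf Y$, $\Sigma=\mathrm{tr}\,\mathsf Y$ and $d=\xi-\Sigma+1$. From $\mathsf Y^{-1}=(\Sigma-\mathsf Y)/\xi$ and $\mathsf N=(\mathsf Y-1)^2\mathsf Y^{-1}$, we obtain

$$\Sigma=\frac{\Lambda\xi}{\xi+1},\qquad\omega^2=-\frac{d^2}{\xi},\qquad m=\frac d{\xi-1},\qquad s^2=-\frac{\xi d^2}{(\xi-1)^2},\qquad mp=d+s^2.$$

Since $d\ne0$ outside the band, Eq. (19) is equivalent to the quartic equation

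$$\mathcal Q(\xi)\equiv(\xi-1)^2\big[(\xi+1)^2+\Lambda\xi\big]-4g^2\big[(\xi+1)^2(2\xi+1)-3\Lambda\xi^2\big]=0 .$$

*The admissible roots.* For $|\xi|>1$, the polynomial $y^2-\Sigma y+\xi$ has a unimodular root $e^{ik}$ exactly on the closed curve

$$\mathcal C:\quad\xi=Y(\cos k)\,e^{ik}.$$

Both of its roots lie outside the unit circle near $\xi=\infty$, and only one does near $\xi=1$. Hence frequencies outside the band correspond precisely to the exterior of $\mathcal C$.

Real frequencies outside the band have $\xi<-Y(-1)$. For $\xi\le-Y(-1)$ and $g>0$, the first bracket in $\mathcal Q$ is nonnegative and the second is negative, so $\mathcal Q>0$. Thus the state is unstable exactly when $\mathcal Q$ has a root outside $\mathcal C$.

At $g=0$, the roots are $1$, $1$, $-1/Y(-1)$ and $-Y(-1)$. The first three lie inside $\mathcal C$. The last is simple, so it remains real for small $g$, and it must move inside because $\mathcal Q>0$ on $\xi\le-Y(-1)$. The state is therefore stable for small $g>0$. For large $g$ there is a root $\xi\sim8g^2$, and the state is unstable.

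It remains to show that only one $g>0$ puts a root on $\mathcal C$. Such a root is a spectral singularity in the sense of Ref. [16].

*Roots on the curve.* The negative real point of $\mathcal C$ has already been excluded. At the positive one, $(\xi+1)^2=\Lambda\xi$, and

$$\mathcal Q=\Lambda\xi(\xi-1)(2\xi-2+4g^2)>0 .$$

At the other points, put $y=e^{ik}$, $t=\cos k\in(-1,1)$ and $\tau=(1-\chi^2)/4$. Diagonalizing $\mathsf N$ gives

$$m=\tfrac12(y+Y)-1+\tfrac12\chi(y-Y),\qquad s^2=\tau(y-Y)^2 .$$

Consequently,

$$\mathcal D=(y^2-1)(Y^2-1)+4g^2\big[yY-1+3\tau(y-Y)^2+\chi(y-Y)\big].$$

The imaginary part of $\mathcal D/y=0$ is

$$Y^2-1=2g^2\big[3\tau(Y^2-1)-\chi Y-1\big],$$

which is the formula in Eq. (18). The real part does not involve $g$:

$$1-t\chi+\frac{\chi-t}Y=3\tau\,(2u^2-\varepsilon t).$$

Multiplication by $(\varepsilon+4u)/u$ turns this into $G(t)=0$.

*Uniqueness of the zero.* For $1/2\le t<1$, we have $0<u\le1/2$, and

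$$G\ge\varepsilon+4u-6u\,\frac{\varepsilon+2u}{\varepsilon+4u}>0 .$$

For $t\le1/2$, we have $\varepsilon+2u\ge1$ and $Y>2.6$. Using $2u^2-\varepsilon t\le u(\varepsilon+2u)$ and $(\varepsilon+4u)^2\ge16\varepsilon u$, we find

$$\frac d{dt}\left[\frac{\varepsilon+2u}{\varepsilon+4u}(2u^2-\varepsilon t)\right]\le(\varepsilon+2u)\left[\frac{2\varepsilon u}{(\varepsilon+4u)^2}-1\right]\le-\frac78 ,$$

$$\frac d{dt}\,\frac{\varepsilon-4t}Y=-\frac4Y+\frac{2(\varepsilon-4t)}{Y^2-1}>-3 .$$

Hence $G'>21/4-3>0$ on this interval. Finally, $G(-1)=\Lambda(1/Y-5)<0$. So $G$ has exactly one zero.

At most one $g>0$ therefore puts a root on $\mathcal C$. The change of stability between small and large $g$ shows that this value exists, so the right side of Eq. (18) is positive. The number of exterior roots is constant on either side of $g_c$. There are none at $g_c$ itself, since an exterior root would persist for slightly smaller $g$. ∎

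## VI. Conclusion

The unstaggered states of the self-defocusing array with a $\mathcal{PT}$-symmetric dimer have been classified, and their existence regions and the gray/anti-gray boundary have been found exactly. For the linear dimer on the infinite lattice, all these states are spectrally stable. Except at the end points $\kappa=C_d$ and $\mu=-2$, their linearized dynamics is equivalent, by a bounded transformation, to that of a conservative array with the dimer coupling $\sqrt{C_d^2-\kappa^2}$. The flat states show that this stability can fail on a ring, at any gain, and with nonlinear gain and loss, above the threshold (18).

Several questions are not settled here. We have not determined the instability threshold of the staggered bright DSs, or the stability boundary for the nonlinear dimer away from the flat states. Nonlinear stability is proved only for $\rho>0$ and over distances of order $1/\epsilon(0)$, and its extension to all distances remains open.
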